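\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dy}{\mathbb{D}}
\renewcommand{\a}{\alpha}
\newcommand{\s}{\sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\keywords{Fractional integral, Laguerre expansions, two-weight inequality,
vector-valued inequalities, angular regularity}
\subjclass[2020]{Primary: 42C10. Secondary: 47G40, 26A33, 42B35}

\begin{document}

\title[Sharp inequalities for Laguerre fractional integrals]
{Sharp weighted vector-valued inequalities\\ for fractional integrals of Laguerre expansions}
\author{Claude}
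\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the fractional integrals of the Laguerre expansions of orders $\a+aj$, $j\ge0$, satisfy an $L^p(\ell^r)-L^q(\ell^s)$ inequality with two power weights. The answer covers expansions of Hermite type and of convolution type, every dimension $n$, every $\a\in(-1,\infty)^n$, every order of integration, and all $1\le p,q,r,s\le\infty$. It also identifies the nonnegative powers of $1+j$ by which the operators may be multiplied, endpoints included. The scalar case solves a problem posed by Nowak and Stempak. As an application, we find the optimal gain of angular regularity for the negative powers of the harmonic oscillator in weighted mixed norm spaces.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives necessary and sufficient conditions for inequalities of the form
\begin{equation}\label{eq:intro}
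\Big\|v^{-1}\Big(\sum_{j=0}^\infty |(1+j)^\theta\, T_jf_j|^s\Big)^{1/s}\Big\|_{L^q}
\le C\Big\|w\Big(\sum_{j=0}^\infty |f_j|^r\Big)^{1/r}\Big\|_{L^p},
\end{equation}
where $v$ and $w$ are power weights on $\R^n_+=(0,\infty)^n$ and $T_j$ is the power $-\s$ of a Laguerre operator of order $\a+aj$.

The model is the Hardy--Littlewood--Sobolev inequality in the weighted form due to E. M. Stein and G. Weiss \cite{St-We}. For $0<\s<n/2$ and $1<p\le q<\infty$, one has
\[
\big\||x|^{-c}(-\Delta)^{-\s}f\big\|_{L^q(\R^n)}\le C\big\||x|^{b}f\big\|_{L^p(\R^n)}
\]
when $b<n/p'$, $c<n/q$, and $0\le b+c=2\s-n(1/p-1/q)$.

For the harmonic oscillator, $L^p-L^q$ bounds were proved by B. Bongioanni and J. L. Torrea \cite{BoTo} and shown to be sharp by A. Nowak and K. Stempak \cite{NoSt-3}. Weighted bounds for Laguerre fractional integrals appear in \cite{DDD} and \cite{NoSt}; the second paper treats expansions of Hermite and of convolution type with $\a\in[-1/2,\infty)^n$. In \cite{NoSt-2}, Nowak and Stempak characterized the unweighted bounds for $n=1$ and $\a>-1$. In the introduction of that paper they left open the characterization of the inequalities with two power weights, observing that some of the known results are not optimal. The corresponding problem for the one-dimensional Bessel operator is solved in \cite{NoSt-H}, and the operator $-\Delta+c|x|^{-2}$ has been studied recently in \cite{LYZ}. These two operators are homogeneous, which the Laguerre operators are not.

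The vector-valued inequality \eqref{eq:intro} was studied by \'O. Ciaurri and L. Roncal \cite{CR}, with $\theta=0$, $r=s$, $a\ge1$ and $\a_i\ge-1/2$. For expansions of Hermite type they gave sufficient conditions, for radial weights and $1<p\le q<\infty$ \cite[Theorem 2.1]{CR}. For expansions of convolution type they gave necessary and sufficient conditions, without weights, for $n=1$ and $\s<\a+1$ \cite[Theorem 2.3]{CR}. They point out that the range in the first result is not optimal and that they did not extend the second to higher dimensions. A related inequality, with $n=1$, $\s=1/2$, $p=q$ and Muckenhoupt weights, is used in \cite[Section 4]{CR-2} to bound the angular part of a Riesz transform.

We remove all the restrictions on the parameters in the two theorems of \cite{CR}. Theorems \ref{th:H} and \ref{th:conv} decide \eqref{eq:intro} for all $n\ge1$, $\a\in(-1,\infty)^n$, $\s>0$, $a>0$, $\theta\ge0$ and $1\le p,q,r,s\le\infty$. The weights may be any products of powers of $1+|x|$ and of the distances to the faces of $\R^n_+$, so they include $x_1^{b_1}\cdots x_n^{b_n}|x|^b(1+|x|)^c$. The case $\theta=0$, $r=s$ is equivalent to the scalar inequality, and it solves the problem of \cite{NoSt-2} for both Laguerre settings. The cases $\theta>0$ and $s<r$ measure the decay of $T_j$ as $j$ grows. We do not consider weak type inequalities.

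Our starting point is the comparison of the Laguerre and Hermite heat kernels in \cite{NoSt-2}. We make it quantitative in the order by means of the Poisson integral for the modified Bessel function, which is also the basic tool in \cite{CR}. Instead of evaluating the potential kernel, we keep it as a sum over dyadic scales. We then use conditions on cubes, the reverse H\"older inequality and Carleson's embedding, as in the two-weight theory of E. Sawyer and R. L. Wheeden \cite{SaWh} and C. P\'erez \cite{Pe}. The dimension causes no difficulty, because the quantity attached to a cube is a piecewise power of its side, with one exponent for each face of $\R^n_+$.

Section \ref{sec:main} contains the definitions and the statements. In Section \ref{sec:appl} we apply them to the harmonic oscillator in mixed norm spaces. The two main theorems are proved in Sections \ref{sec:H} and \ref{sec:conv}, except for three lemmas whose proofs are postponed to Section \ref{sec:tech}.

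\section{Definitions and main results}\label{sec:main}

We write $\N=\{0,1,\dots\}$, $[n]=\{1,\dots,n\}$, $|\a|=\a_1+\dots+\a_n$, $x^\a=x_1^{\a_1}\cdots x_n^{\a_n}$ and $xy=(x_1y_1,\dots,x_ny_n)$. A number added to a multi-index is added to each coordinate. The symbols $\vee$ and $\wedge$ denote maximum and minimum, and $t_+=t\vee0$. The constants implicit in $\lesssim$ and $\simeq$ may depend on the fixed parameters, but never on $j$, on points, on scales or on cubes.

For $\a\in(-1,\infty)^n$, the \textit{Laguerre functions of Hermite type}
\[
\varphi_k^\a(x)=\prod_{i=1}^n\Big(\frac{2\,k_i!}{\Gamma(k_i+\a_i+1)}\Big)^{1/2}
L_{k_i}^{\a_i}(x_i^2)\,x_i^{\a_i+1/2}e^{-x_i^2/2},\qquad k\in\N^n,
\]
form an orthonormal basis of $L^2(\R^n_+,dx)$. They are eigenfunctions of
\[
L_\a^H=-\Delta+|x|^2+\sum_{i=1}^n\frac{\a_i^2-1/4}{x_i^2},
\]
with eigenvalues $4|k|+2|\a|+2n>0$, and we use the self-adjoint extension that they determine. Its heat kernel $G_{\a,t}$ is positive and symmetric, see \eqref{eq:heat}. By the spectral theorem and Tonelli's theorem, for $\s>0$ and $f\in L^2(\R^n_+,dx)$,
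\begin{equation}\label{eq:pot}
(L_\a^H)^{-\s}f(x)=\int_{\R^n_+}\mathcal H_{\a,\s}(x,y)f(y)\,dy,\qquad
\mathcal H_{\a,\s}(x,y)=\frac1{\Gamma(\s)}\int_0^\infty G_{\a,t}(x,y)\,t^{\s-1}\,dt.
\end{equation}
For other functions we take \eqref{eq:pot} as the definition. Since the kernel is positive, it is enough to consider our inequalities for nonnegative functions.

For $\emptyset\ne I\subset[n]$ let $x_I=(x_i)_{i\in I}$. A \textit{power weight} is a function
\[
W(x)=(1+|x|)^{\gamma_W}\prod_{\emptyset\ne I\subset[n]}|x_I|^{e_I},\qquad \gamma_W,\,e_I\in\R.
\]
Its \textit{order} at $J\subset[n]$ is
\[
o_W(J)=\sum_{\emptyset\ne I\subset J}e_I,\qquad o_W(\emptyset)=0.
\]
This is the order of vanishing of $W$ along the face $\{x_J=0\}$. For instance, the order of $x_1^{b_1}\cdots x_n^{b_n}|x|^b$ is $\sum_{i\in J}b_i$ if $J\ne[n]$, and $b+\sum_ib_i$ if $J=[n]$.

Given $\theta\ge0$, exponents $p,q,r,s$, and power weights $v,w$, we put
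\[
\delta=\frac1p-\frac1q,\qquad \Theta=\theta+\Big(\frac1s-\frac1r\Big)_+,\qquad
\gamma=\gamma_v+\gamma_w,\qquad d(\emptyset)=2\s-\Theta-n\delta_+,
\]
and, for $\emptyset\ne J\subset[n]$,
\begin{gather*}
A(J)=\sum_{i\in J}\Big(\a_i+\frac12+\frac1{p'}\Big)-o_w(J),\qquad
B(J)=\sum_{i\in J}\Big(\a_i+\frac12+\frac1{q}\Big)-o_v(J),\\
d(J)=2\s-o_v(J)-o_w(J)-|J|\delta-(n-|J|)\delta_+.
\end{gather*}

\begin{thm}\label{th:H}
Let $n\ge1$, $\a\in(-1,\infty)^n$, $\s>0$, $a>0$, $\theta\ge0$, $1\le p,q,r,s\le\infty$, and let $v,w$ be power weights. The inequality
\begin{equation}\label{eq:main}
\Big\|v^{-1}\Big(\sum_{j=0}^\infty\big|(1+j)^\theta(L^H_{\a+aj})^{-\s}f_j\big|^s\Big)^{1/s}\Big\|_{L^q(\R^n_+,dx)}
\le C\Big\|w\Big(\sum_{j=0}^\infty|f_j|^r\Big)^{1/r}\Big\|_{L^p(\R^n_+,dx)}
\end{equation}
holds, with $C$ independent of the functions $f_j$, if and only if the following four conditions are satisfied.
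\begin{enumerate}[(a)]
\item $A(J)\ge0$ and $B(J)\ge0$ for all $J\ne\emptyset$. The first inequality is strict if $p>1$, and the second is strict if $q<\infty$.
\item $d(J)\ge0$ for all $J\ne\emptyset$, and $d([n])\le2d(J)+\gamma$ for all $J\ne[n]$, the empty set included. These inequalities are strict if $q<p$.
\item If $J\ne\emptyset$ and $d(J)=0$, then $A(J)$ and $B(J)$ are both positive. When $(p,q)=(1,\infty)$, only one of them is required to be positive.
\item $d(\emptyset)\ge0$. If $d(\emptyset)=0$, then either $1<p<q<\infty$, or $\Theta>0$ and
\[
\begin{cases}
r\le q,&\text{if } p=1,\ q<\infty,\\
p\le s,&\text{if } p>1,\ q=\infty,\\
r\le s,&\text{in the remaining cases.}
\end{cases}
\]
\end{enumerate}
\end{thm}

Condition (a) expresses local integrability. Condition (b) comes from scaling, at each face and at infinity; for $\gamma=0$ and $p\le q$ it reads $0\le d([n])\le2\min_{J\ne[n]}d(J)$. Apart from $d(\emptyset)\ge0$, conditions (c) and (d) only concern cases of equality. For radial weights the theorem gives the optimal form of \cite[Theorem 2.1]{CR}.

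\begin{cor}\label{cor:radial}
Let $\a\in[-1/2,\infty)^n$, $1<p,q<\infty$, $\theta=0$, $r=s$, $w=|x|^b$ and $v=|x|^c$. Then \eqref{eq:main} holds if and only if
\[
b<\frac n{p'}+|\a|+\frac n2,\qquad c<\frac nq+|\a|+\frac n2,\qquad\text{and}\qquad
\begin{cases}
|b+c|\le2\s-n\delta,&\text{if }p\le q,\\
|b+c+n\delta|<2\s,&\text{if }q<p.
\end{cases}
\]
\end{cor}

In \cite{CR} it is assumed that $p\le q$, $b+c\ge0$, $b<n/p'$ and $c<n/q$. None of these four assumptions is necessary in general.

\begin{rem}\label{rem:scalar}
By \eqref{eq:heat} and Lemma \ref{lem:Bessel} below, $\mathcal H_{\a',\s}\le C_\a\mathcal H_{\a,\s}$ whenever $\a_i'\ge\a_i$ for all $i$; comparisons of this kind are used in \cite{NoSt} and \cite{CR}. So, by Minkowski's inequality, \eqref{eq:main} with $\theta=0$ and $r=s$ is equivalent to
\[
\|v^{-1}(L^H_\a)^{-\s}f\|_{L^q(\R^n_+,dx)}\le C\|wf\|_{L^p(\R^n_+,dx)}.
\]
This scalar inequality is therefore characterized by (a)--(d) with $\Theta=0$. In that case $\{\a+aj\}_{j\ge0}$ may be replaced by any sequence in $\prod_i[\a_i,\infty)$ which contains $\a$.
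\end{rem}

We turn to the second setting. The \textit{Laguerre functions of convolution type} $x^{-\a-1/2}\varphi_k^\a(x)$ form an orthonormal basis of $L^2(\R^n_+,d\mu_\a)$, where $d\mu_\a(x)=x^{2\a+1}\,dx$. They are eigenfunctions of
\[
L_\a=-\Delta+|x|^2-\sum_{i=1}^n\frac{2\a_i+1}{x_i}\frac{\partial}{\partial x_i},
\]
with the same eigenvalues as before. Hence
\begin{equation}\label{eq:conj}
(L_\a)^{-\s}f=x^{-\a-1/2}(L_\a^H)^{-\s}(x^{\a+1/2}f).
\end{equation}

\begin{thm}\label{th:conv}
Let the parameters and weights be as in Theorem \ref{th:H}, and let $u_j(x)=(x_1\cdots x_n)^{aj}$.
\begin{enumerate}[(i)]
\item The inequality
\begin{multline}\label{eq:conv}
\Big\|v^{-1}\Big(\sum_{j=0}^\infty\big|(1+j)^\theta u_j(L_{\a+aj})^{-\s}(u_j^{-1}f_j)\big|^s\Big)^{1/s}\Big\|_{L^q(\R^n_+,d\mu_\a)}\\
\le C\Big\|w\Big(\sum_{j=0}^\infty|f_j|^r\Big)^{1/r}\Big\|_{L^p(\R^n_+,d\mu_\a)}
\end{multline}
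holds if and only if \textup{(a)--(d)} hold for $\tilde v=v\,x^{(2\a+1)(1/2-1/q)}$ and $\tilde w=w\,x^{(2\a+1)(1/p-1/2)}$ in place of $v$ and $w$.
\item Let $v=w=1$, $\theta=0$ and $r=s$, and put
\[
D=n+\sum_{i=1}^n(2\a_i+1),\qquad D^*=n+\sum_{i=1}^n|2\a_i+1|.
\]
Then \eqref{eq:conv} holds if and only if
\[
-\frac{2\s}{D}<\frac1p-\frac1q\le\frac{2\s}{D^*},
\]
where equality is excluded when $\a\in[-1/2,\infty)^n$ and either $p=1$ or $q=\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
For $n=1$, $\a\ge-1/2$, $a\ge1$ and $\s<\a+1$, part (ii) is \cite[Theorem 2.3]{CR}. Its scalar version is \cite[Theorem 2.2]{NoSt-2} when $n=1$, and the scalar sufficiency for $\a\in[-1/2,\infty)^n$ is essentially \cite[Theorem 4.1]{NoSt}.
\end{rem}

\section{An application of Theorem \ref{th:conv}}\label{sec:appl}

In this section we work in $\R^n$, $n\ge2$, with the mixed norms
\[
\|f\|_{L^{p,2}}=\Big(\int_0^\infty\|f(t\,\cdot)\|_{L^2(\mathbb S^{n-1})}^p\,t^{n-1}\,dt\Big)^{1/p}.
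\]
The unweighted $L^{p,2}-L^{q,2}$ bounds for $(-\Delta+|\cdot|^2)^{-\s}$, $\s<n/2$, are characterized in \cite[Theorem 3.1]{CR}; for the Euclidean fractional integral in weighted mixed norm spaces see \cite{DL}. The factor $(1+j)^\theta$ lets us add angular derivatives. We write $\Delta_0$ for the Laplacian on $\mathbb S^{n-1}$.

\begin{thm}\label{th:appl}
Let $n\ge2$, $\s>0$, $\theta\ge0$, $1<p,q<\infty$ and $b,c\in\R$. Then
\begin{equation}\label{eq:appl}
\big\||x|^{-c}(1-\Delta_0)^{\theta/2}(-\Delta+|\cdot|^2)^{-\s}f\big\|_{L^{q,2}}\le C\big\||x|^bf\big\|_{L^{p,2}}
\end{equation}
holds if and only if $b<n/p'$, $c<n/q$, and
\[
\begin{cases}
2\theta-2\s+2\delta\le b+c+n\delta\le2\s,&\text{if }p\le q,\\
2\theta-2\s<b+c+n\delta<2\s,&\text{if }q<p.
\end{cases}
\]
\end{thm}

\begin{proof}
Let $\{\mathcal Y_{j,l}\}_l$ be an orthonormal basis of the spherical harmonics of degree $j$, and write $f(tx')=\sum_{j,l}f_{j,l}(t)\mathcal Y_{j,l}(x')$. It is shown in the proof of \cite[Theorem 3.1]{CR} that
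\[
(-\Delta+|\cdot|^2)^{-\s}f(tx')=\sum_{j,l}T_jf_{j,l}(t)\,\mathcal Y_{j,l}(x'),\qquad
T_jg=t^j(L_{n/2-1+j})^{-\s}(t^{-j}g).
\]
The operator $1-\Delta_0$ multiplies $\mathcal Y_{j,l}$ by $1+j(j+n-2)\simeq(1+j)^2$. We claim that \eqref{eq:appl} is equivalent to \eqref{eq:conv} in dimension one, with $\a=n/2-1$, $a=1$, $r=s=2$, $v=t^c$ and $w=t^b$. One implication follows by using a single harmonic of each degree. The other follows from Minkowski's inequality $(\sum_l|T_jf_{j,l}|^2)^{1/2}\le T_j\big((\sum_l|f_{j,l}|^2)^{1/2}\big)$.

For the weights $\tilde v$ and $\tilde w$ we have $\gamma=0$ and
\[
A(\{1\})=\frac n{p'}-b,\quad B(\{1\})=\frac nq-c,\quad d(\{1\})=2\s-b-c-n\delta,\quad d(\emptyset)=2\s-\theta-\delta_+.
\]
Thus (a) and (b) are the stated conditions. They imply (c) and (d), since $1<p,q<\infty$ and $r=s$.
\end{proof}

\begin{rem}
Without weights and for $0\le\delta\le2\s/n$, the best exponent is $\theta=\s+(n/2-1)\delta$. The same reduction to Theorem \ref{th:conv} decides the cases in which $p$ or $q$ equals $1$ or $\infty$.
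\end{rem}

\section{Proof of Theorem \ref{th:H}}\label{sec:H}

Let $\Dy=\{2^{-k}:k\in\N\}$. For $h\in\Dy$, let $\D_h$ be the family of cubes
\[
Q=\prod_{i=1}^n\big((k_i-1)h,k_ih\big],\qquad k_i=1,2,\dots,
\]
and put $h_Q=h$, $x_Q=(k_1h,\dots,k_nh)$ and $N_Q=\min_ik_i$. Let $\D=\bigcup_{h\in\Dy}\D_h$, and let $\D^*$ consist of the $Q\in\D$ with $h_Q|x_Q|_\infty\le1$. We also write
\[
x\vee h=(x_1\vee h,\dots,x_n\vee h),\qquad N(x,h)=\min_i\frac{x_i\vee h}h,\qquad
\rho_h=\rho_h(x,y)=1+\frac{|x-y|}h.
\]
We will often use that
\begin{equation}\label{eq:slow}
x_i\vee h\le\rho_h(x,y)\,(y_i\vee h),\qquad\text{and}\qquad
\tfrac12(x_Q)_i\le x_i\vee h\le(x_Q)_i\quad\text{if }x\in Q\in\D_h.
\end{equation}

The explicit formula for the heat kernel (see \cite[Section 3]{NoSt}) can be written as
\begin{equation}\label{eq:heat}
G_{\a,t}(x,y)=\frac{\exp\big(-\frac14\coth(t)|x-y|^2-\frac14\tanh(t)|x+y|^2\big)}{(2\pi\sinh2t)^{n/2}}
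\prod_{i=1}^n\Phi_{\a_i}(z_i),\qquad z_i=\frac{x_iy_i}{\sinh2t}.
\end{equation}
Here $\Phi_\nu(z)=\sqrt{2\pi z}\,e^{-z}I_\nu(z)$, and $I_\nu$ is the modified Bessel function. The dependence on the order is controlled by the next lemma, proved in Section \ref{sec:tech}.

\begin{lem}\label{lem:Bessel}
Fix $\nu_0>-1$, $M>0$ and $\varepsilon>0$. Uniformly in $\nu\ge\nu_0$ and $z>0$,
\begin{enumerate}[(i)]
\item $\Phi_\nu(z)\lesssim(z\wedge1)^{\nu_0+1/2}\big(1+\frac{\nu^2}{1+z}\big)^{-M}$;
\item $\Phi_{\nu_0}(z)\gtrsim(z\wedge1)^{\nu_0+1/2}$;
\item $\Phi_\nu(z)\gtrsim1$ if $z\ge\varepsilon(1+\nu^2)$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:kernel}
Let $M>0$. Uniformly in $j\in\N$ and $x,y\in\R^n_+$,
\[
\mathcal H_{\a+aj,\s}(x,y)\lesssim\sum_{h\in\Dy}\frac{h^{2\s-n}(xy)^{\a+1/2}}{((x\vee h)(y\vee h))^{\a+1/2}}
\Big[\rho_h\,(1+h|x|)\Big(1+\frac j{N(x,h)}\Big)\Big]^{-M}
\]
and
\[
\mathcal H_{\a+aj,\s}(x,y)\gtrsim\sum_{Q\in\D^*,\ N_Q>j}\frac{h_Q^{2\s-n}(xy)^{\a+1/2}}{x_Q^{2\a+1}}\,\chi_Q(x)\chi_Q(y).
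\]
\end{prop}

\begin{proof}
Let $h\in\Dy$ and $h^2/4<t\le h^2$. Then $z_i\simeq x_iy_i/h^2$, and the fraction in \eqref{eq:heat} is at most $Ch^{-n}\exp(-c|x-y|^2/h^2-ch^2|x|^2)$. Considering the positions of $x_i$ and $y_i$ relative to $h$, we see that
\[
\frac{x_iy_i}{(x_i\vee h)(y_i\vee h)}\le\frac{x_iy_i}{h^2}\wedge1\le\rho_h\,\frac{x_iy_i}{(x_i\vee h)(y_i\vee h)}.
\]
If $x_i$ is the smallest coordinate of $x$, then $1+z_i\lesssim\rho_hN(x,h)^2$ by \eqref{eq:slow}, and so
\[
1+\frac{(\a_i+aj)^2}{1+z_i}\gtrsim1+\frac{j^2}{1+z_i}\gtrsim\rho_h^{-1}\Big(1+\frac j{N(x,h)}\Big)^2.
\]
We apply Lemma \ref{lem:Bessel} (i) in each coordinate, with $\nu_0=\a_i$. The exponential absorbs all powers of $\rho_h$ and of $1+h|x|$. Hence the part $h^2/4<t\le h^2$ of the integral in \eqref{eq:pot} is bounded by the term of index $h$ in the first sum.

For $t>1$ we have $z_i\le x_iy_i$ and $(x_iy_i\wedge1)/\sinh2t\le z_i\wedge1\le x_iy_i\wedge1$. Since $\a_i>-1$, this gives
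\[
(\sinh2t)^{-1/2}(z_i\wedge1)^{\a_i+1/2}\lesssim e^{-ct}(x_iy_i\wedge1)^{\a_i+1/2}.
\]
The previous bound for the heat kernel therefore holds with $h=1$ and an extra factor $e^{-ct}$. This proves the upper estimate.

Now let $x,y\in Q\in\D^*\cap\D_h$, $j<N_Q$ and $h^2/4<t\le h^2$. The fraction in \eqref{eq:heat} is comparable to $h^{-n}$. We claim that
\[
\Phi_{\a_i+aj}(z_i)\gtrsim\big(x_iy_i/(x_Q)_i^2\big)^{\a_i+1/2}.
\]
For $j=0$ this follows from Lemma \ref{lem:Bessel} (ii), because $z_i\wedge1\simeq x_iy_i/(x_Q)_i^2$. For $j\ge1$ we have $N_Q\ge2$, so $x_i\simeq y_i\simeq(x_Q)_i$ and $z_i\gtrsim N_Q^2\gtrsim1+(\a_i+aj)^2$; then Lemma \ref{lem:Bessel} (iii) applies. Integrating in $t$ and summing over $h$ gives the lower estimate.
\end{proof}

We next study the weights. From now on, in the definition of a power weight we replace $|x_I|$ by $|x_I|_\infty$ and $1+|x|$ by $1\vee|x|_\infty$, which only affects constants. Put
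\[
J(x,h)=\{i:x_i<h\},\qquad W_h(x)=\frac{W(x)}{W(x\vee h)}.
\]
For almost every $\tau$, the derivative of $\log|(x\vee\tau)_I|_\infty$ with respect to $\log\tau$ is $1$ if $I\subset J(x,\tau)$ and $0$ otherwise. Consequently,
\begin{equation}\label{eq:Wh}
W_h(x)=\exp\Big(-\int_0^ho_W(J(x,\tau))\,\frac{d\tau}\tau\Big),\qquad0<h\le1.
\end{equation}
The following two lemmas are also proved in Section \ref{sec:tech}.

\begin{lem}\label{lem:local}
Let $1\le m\le\infty$. A power weight $W$ belongs to $L^m((0,1]^n)$ if and only if $o_W(J)+|J|/m\ge0$ for all $J\ne\emptyset$, with strict inequality if $m<\infty$. In that case $\|W_h\|_{L^m(Q)}\simeq h^{n/m}$ for $h\in\Dy$ and $Q\in\D_h$.
\end{lem}

\begin{lem}\label{lem:Carleson}
Let $1<p<\infty$ and let $W\in L^{p'}((0,1]^n)$ be a power weight. For $f\ge0$ put $X_Q=h_Q^{-n/p'}\int_QW_{h_Q}f\,dx$. Then
\begin{enumerate}[(i)]
\item $\|(X_Q)_{Q\in\D}\|_{\ell^m}\lesssim\|f\|_p$ for $p<m<\infty$;
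\item $\|(N_Q^{-1/p}X_Q)_{Q\in\D}\|_{\ell^p}\lesssim\|f\|_p$;
\item $\|(X_Q)_{Q\in\mathcal C}\|_{\ell^p}\lesssim\|f\|_p$, uniformly over the families $\mathcal C\subset\D$ with at most one cube of each size. This part also holds for $p=\infty$.
\end{enumerate}
\end{lem}

Let us put the problem in bilinear form. Set
\[
K_j(x,y)=(1+j)^\theta\,v(x)^{-1}\mathcal H_{\a+aj,\s}(x,y)\,w(y)^{-1}.
\]
For nonnegative $f_j$ and $g_j$, write $f=\|(f_j)\|_{\ell^r}$ and $g=\|(g_j)\|_{\ell^{s'}}$. Then \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:form}
\Lambda:=\sum_{j=0}^\infty\iint K_j(x,y)f_j(y)g_j(x)\,dy\,dx\lesssim\|f\|_p\|g\|_{q'}.
\end{equation}
The substitution $(p,q,r,s,v,w)\mapsto(q',p',s',r',w,v)$ preserves $\delta$, $\Theta$, $\gamma$ and $d$, and interchanges $A$ and $B$. It leaves both \eqref{eq:form} and the conditions (a)--(d) invariant. We refer to this as \textit{duality}.

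Consider the power weights $U=x^{\a+1/2}/w$ and $V=x^{\a+1/2}/v$. We have $A(J)=o_U(J)+|J|/p'$ and $B(J)=o_V(J)+|J|/q$. So, by Lemma \ref{lem:local},
\begin{equation}\label{eq:a}
\text{(a) holds}\iff U\in L^{p'}((0,1]^n)\text{ and }V\in L^q((0,1]^n).
\end{equation}
Define
\[
X_Q(f)=h_Q^{-n/p'}\int_QU_{h_Q}f,\qquad Y_Q(g)=h_Q^{-n/q}\int_QV_{h_Q}g,\qquad
F(x,h)=\frac{h^{2\s-n\delta}N(x,h)^\Theta}{(vw)(x\vee h)}.
\]
With $d_*=\min_{J\ne[n]}d(J)$, let
\[
F^*(x,h)=F(x,h)\,(1\vee h|x|_\infty)^{-d_*-1}.
\]

To deal with the index $j$, let $1/\kappa=(1/s-1/r)_+$, so that $\Theta=\theta+1/\kappa$. Writing $N=N(x,h)$ and $\tau=(1+j)/N$, put
\[
\beta_j(x,h)=N^{-1/\kappa}\tau^\theta(1+\tau)^{-2\Theta-2},\qquad
\eta_j(x,h)=(\tau\wedge\tau^{-1})^{\Theta/2}.
\]
The quotient $\beta_j/\eta_j$ is at most $N^{-1/\kappa}\tau^{\Theta/2-1/\kappa}$ for $\tau\le1$, and at most $N^{-1/\kappa}\tau^{-2}$ for $\tau\ge1$. Since $\Theta>0$ whenever $\kappa<\infty$, it follows that $\|(\beta_j/\eta_j)_j\|_{\ell^\kappa}\lesssim1$. By H\"older's inequality, for nonnegative sequences $\xi$ and $\zeta$,
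\begin{equation}\label{eq:seq}
\sum_j\beta_j\xi_j\zeta_j\lesssim\|(\eta_j\xi_j)\|_{\ell^r}\|\zeta\|_{\ell^{s'}}\le\|\xi\|_{\ell^r}\|\zeta\|_{\ell^{s'}};
\qquad\text{moreover }\beta_j\lesssim\eta_j\text{ if }r\le s.
\end{equation}

By \eqref{eq:slow}, when $x$ is replaced by $y$, each of $w(x\vee h)$, $F^*(x,h)$ and $\beta_j(x,h)$ changes at most by a fixed power of $\rho_h$, independent of $j$. Also $h^{2\s-n}=h^{2\s-n\delta}h^{-n/p'-n/q}$. Thus Proposition \ref{prop:kernel} gives, for every $M$,
\begin{equation}\label{eq:upper}
K_j(x,y)\lesssim\sum_{h\in\Dy}h^{-n/p'-n/q}\,V_h(x)U_h(y)\,F^*(z,h)\beta_j(z,h)\,\rho_h^{-M},
\end{equation}
where we may take either $z=x$ or $z=y$. With $F_Q=F(x_Q,h_Q)$, it also gives
\begin{equation}\label{eq:lower}
\Lambda\gtrsim\sum_{Q\in\D^*}F_QN_Q^{-\Theta}\sum_{j<N_Q}(1+j)^\theta X_Q(f_j)Y_Q(g_j).
\end{equation}

The sum in \eqref{eq:upper} will be split according to the sets
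\[
S_J(x)=\{h\in\Dy:J(x,h)=J\},\qquad J\subset[n].
\]
They form a partition of $\Dy$, and each consists of consecutive dyadic numbers.

\begin{lem}\label{lem:sums}
Assume that $p\le q$, that \textup{(a)} and \textup{(b)} hold, and that $d(\emptyset)\ge0$. Then, uniformly in $x$ and $j$:
\begin{enumerate}[(i)]
\item $F^*\le1$, and $\sum_{h\in S_J(x)}F^*(x,h)\lesssim1$ if $d(J)>0$.
\item If $p=1$, then $U_h\le1$, and $\sum_{h\in S_J(x)}U_h(x)\lesssim1$ if $J\ne\emptyset$ and $A(J)>0$. If $q=\infty$, the same is true with $V$ and $B$.
\item If $\Theta>0$, then $\sum_{h\in S_\emptyset(x)}\eta_j(x,h)\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R=|x|_\infty$. Define $F_0(x,h)$ for all $h>0$ by the same formula as $F$, but with $\gamma_v$ and $\gamma_w$ replaced by $0$. Then $F=(1\vee R)^{-\gamma}F_0$ for $h\le1$, and $F_0(x,h)=h^{d([n])}$ for $h\ge R$. Since $\delta\ge0$, the computation leading to \eqref{eq:Wh} shows that, for almost every $h$,
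\begin{equation}\label{eq:slope}
h\,\partial_h\log F_0(x,h)=d(J(x,h))\ge0.
\end{equation}
Let $h\le1$. If $R\le1$, then $F(x,h)\le F(x,1)=1$. If $R>1$, we integrate \eqref{eq:slope} from $h$ to $R$, where $J(x,\cdot)\ne[n]$, and use (b):
\[
F(x,h)\le R^{d([n])-\gamma}(h/R)^{d_*}\le(hR)^{d_*}.
\]
In both cases $F^*(x,h)\le(1\vee hR)^{-1}$. So the terms of the sum in (i) with $hR>1$ add up to at most $2$. Let $h_+$ be the largest of the other $h\in S_J(x)$. For these $h$, \eqref{eq:slope} gives $F^*(x,h)=(h/h_+)^{d(J)}F^*(x,h_+)\le(h/h_+)^{d(J)}$. This proves (i).

If $p=1$, then $o_U(J)=A(J)\ge0$ for all $J\ne\emptyset$. By \eqref{eq:Wh}, $U_h\le1$, and $U_h(x)\le(h_-/h)^{A(J)}$ on $S_J(x)$, where $h_-=\min S_J(x)$. The argument for $V$ is the same, so (ii) holds. Finally, on $S_\emptyset(x)$ the numbers $\tau=(1+j)h/\min_ix_i$ form a geometric progression, which gives (iii).
\end{proof}

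\begin{proof}[Proof of Theorem \ref{th:H}: sufficiency]
Assume (a)--(d), and fix a large $M$ in \eqref{eq:upper}. For $k\in\Z^n$ write $Q\dotplus k=Q+h_Qk$. Terms corresponding to cubes outside $\R^n_+$ are taken to be zero. By \eqref{eq:a}, Lemma \ref{lem:Carleson} applies to $X_Q(f)$ with exponent $p$ and to $Y_Q(g)$ with exponent $q'$, whenever these exponents lie in its range.

\textit{Case $1<p<q<\infty$.} By \eqref{eq:upper}, \eqref{eq:seq} and $F^*\le1$,
\begin{equation}\label{eq:cubes}
\Lambda\lesssim\sum_{k\in\Z^n}(1+|k|)^{-M}\sum_{Q\in\D}X_{Q\dotplus k}(f)\,Y_Q(g).
\end{equation}
Choose $m\in(p,q)$, so that $m'>q'$. H\"older's inequality with exponents $m,m'$ and Lemma \ref{lem:Carleson} (i) bound the inner sum by $C\|f\|_p\|g\|_{q'}$, uniformly in $k$.

\textit{Case $1<p=q<\infty$.} Consider first the terms of \eqref{eq:upper} with $h\notin S_\emptyset(x)\cap S_\emptyset(y)$. One of $N(x,h)$, $N(y,h)$ equals $1$, so both are at most $\rho_h$. Hence
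\[
1\le\rho_h\,N(y,h)^{-1/p}N(x,h)^{-1/p'}.
\]
The contribution of these terms is thus bounded as in \eqref{eq:cubes}, with $M-1$ in place of $M$ and with the extra factor $N_{Q\dotplus k}^{-1/p}N_Q^{-1/p'}$. It is controlled by H\"older's inequality and Lemma \ref{lem:Carleson} (ii).

In the other terms $U_h(y)=V_h(x)=1$. We use that $h^{-n}\int\rho_h^{-n-1}\phi(y)\,dy\lesssim\mathcal M\phi(x)$ for $\phi\ge0$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. If $d(\emptyset)>0$, then by \eqref{eq:seq} and Lemma \ref{lem:sums} (i) these terms contribute at most $C\int g\,\mathcal Mf\lesssim\|f\|_p\|g\|_{p'}$.

If $d(\emptyset)=0$, then $\Theta>0$ and $r\le s$ by (d), so $F^*\beta_j\lesssim\eta_j$. We apply Lemma \ref{lem:sums} (iii), first with $z=x$ and then with $z=y$. This bounds the contribution by a multiple of either of
\[
\sum_j\int g_j\,\mathcal Mf_j\qquad\text{and}\qquad\sum_j\int f_j\,\mathcal Mg_j.
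\]
By the Fefferman--Stein inequality \cite{FeSt}, $\mathcal M$ is bounded on $L^m(\ell^u)$ for $1<m<\infty$ and $1<u\le\infty$. We use it in the first expression if $r>1$, and in the second if $r=1$. Since $\|(g_j)\|_{\ell^{r'}}\le g$, we obtain \eqref{eq:form}.

\textit{Case $p=1$, $q<\infty$.} Fix $y$, let $\xi_j=f_j(y)$, and let $Q_h$ be the cube of $\D_h$ containing $y$. By \eqref{eq:upper} with $z=y$ and by \eqref{eq:seq},
\[
\sum_j\xi_j\int K_j(x,y)g_j(x)\,dx\lesssim\sum_{k\in\Z^n}(1+|k|)^{-M}\sum_{h\in\Dy}c_h\,Y_{Q_h\dotplus k}(g),
\]
where $c_h=F^*(y,h)\,U_h(y)\,\|(\eta_j(y,h)\xi_j)\|_{\ell^r}$. By Lemma \ref{lem:Carleson} (iii), the right side is at most $C\|(c_h)\|_{\ell^q}\|g\|_{q'}$. It is therefore enough to prove, for each $J$,
\begin{equation}\label{eq:ch}
\|(c_h)_{h\in S_J(y)}\|_{\ell^q}\lesssim\|\xi\|_{\ell^r}=f(y),
\end{equation}
and then integrate in $y$. If $J\ne\emptyset$, condition (c) gives $d(J)>0$ or $A(J)>0$, and \eqref{eq:ch} follows from Lemma \ref{lem:sums} (i) and (ii). The same applies if $J=\emptyset$ and $d(\emptyset)>0$. If $J=\emptyset$ and $d(\emptyset)=0$, then $\Theta>0$ and $r\le q$ by (d). Lemma \ref{lem:sums} (iii) then bounds the left side of \eqref{eq:ch} by
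\[
\Big(\sum_{h\in S_\emptyset(y)}c_h^r\Big)^{1/r}
\le\Big(\sum_j\xi_j^r\sum_{h\in S_\emptyset(y)}\eta_j(y,h)\Big)^{1/r}\lesssim\|\xi\|_{\ell^r}.
\]

\textit{Case $p>1$, $q=\infty$.} This follows from the previous case by duality.

\textit{Case $p=1$, $q=\infty$.} It suffices to show that, for nonnegative unit vectors $\xi\in\ell^r$ and $\zeta\in\ell^{s'}$,
\[
\sum_{h\in\Dy}V_h(x)U_h(y)F^*(x,h)\,\rho_h^{-1}\sum_j\beta_j(x,h)\xi_j\zeta_j\lesssim1.
\]
Each factor, including the inner sum, is bounded. If $J(x,h)\ne J(y,h)$, there is an $i$ with $x_i\wedge y_i<h\le x_i\vee y_i$, and then $\rho_h\ge(x_i\vee y_i)/h$. The sum of $\rho_h^{-1}$ over these $h$ is therefore at most $2n$. The other $h$ belong to one of the sets $S_J(x)\cap S_J(y)$. If $J\ne\emptyset$, one of $d(J)$, $A(J)$, $B(J)$ is positive by (c), and Lemma \ref{lem:sums} (i) or (ii) applies. If $J=\emptyset$ and $d(\emptyset)>0$ we use Lemma \ref{lem:sums} (i). If $J=\emptyset$ and $d(\emptyset)=0$, then $\Theta>0$ and $\beta_j\lesssim\eta_j$ by (d), and Lemma \ref{lem:sums} (iii) gives the bound $C\sum_j\xi_j\zeta_j\le C$.

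\textit{Case $q<p$.} Define $m\in(1,\infty)$ by $2/m=1/p+1/q$. For $\varepsilon>0$, the power weight
\[
\phi(x)=(x_1\cdots x_n)^{\varepsilon+\delta/2}\,(1\vee|x|_\infty)^{-2n\varepsilon}
\]
belongs to $L^{2/|\delta|}(\R^n_+)$. By H\"older's inequality, for any function $G$,
\[
\|v^{-1}G\|_q\lesssim\|(v\phi)^{-1}G\|_m,\qquad\|w\phi\,G\|_m\lesssim\|wG\|_p.
\]
It thus suffices to prove \eqref{eq:main} with $(p,q,v,w)$ replaced by $(m,m,v\phi,w\phi)$. This replacement turns $A(J)$, $B(J)$, $d(J)$ and $\gamma$ into
\[
A(J)-\varepsilon|J|,\qquad B(J)-\varepsilon|J|,\qquad d(J)-2\varepsilon|J|,\qquad\gamma-4n\varepsilon.
\]
The inequalities in (a) and (b) are strict when $q<p$, so they remain strict for small $\varepsilon$. Then (c) is void, and (d) is unchanged. We conclude by the case $1<p=q<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:H}: necessity]
Assume \eqref{eq:form}. For $k\in\N$, choose nonnegative unit vectors $\xi^k\in\ell^r$ and $\zeta^k\in\ell^{s'}$, supported in $\{j:2^{k-1}<1+j\le2^k\}$, such that
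\begin{equation}\label{eq:blocks}
\sum_j(1+j)^\theta\xi^k_j\zeta^k_j\simeq2^{k\Theta}.
\end{equation}
One can take normalized characteristic functions of the whole block if $s<r$, and of one of its points if $r\le s$.

\textit{Proof of} (a). Keeping only $Q=(0,1]^n$ and $j=0$ in \eqref{eq:lower}, we get $\int_QUf_0\int_QVg_0\lesssim\|f_0\|_p\|g_0\|_{q'}$. Hence $U\in L^{p'}(Q)$ and $V\in L^q(Q)$, and (a) follows from \eqref{eq:a}.

\textit{Proof of} (b) \textit{and of} $d(\emptyset)\ge0$. Let $\mathcal F\subset\D^*$ be a finite family of disjoint cubes with $N_Q\ge2$. On each of them $U_{h_Q}=V_{h_Q}=1$. Let $2^{k(Q)}\le N_Q<2^{k(Q)+1}$, and take
\[
f_j=\sum_{Q\in\mathcal F}\lambda_Q|Q|^{-1/p}\xi_j^{k(Q)}\chi_Q,\qquad
g_j=\sum_{Q\in\mathcal F}\lambda'_Q|Q|^{-1/q'}\zeta_j^{k(Q)}\chi_Q,
\]
with $\lambda_Q,\lambda'_Q\ge0$. By \eqref{eq:lower} and \eqref{eq:blocks}, $\sum_{\mathcal F}F_Q\lambda_Q\lambda_Q'\lesssim\|\lambda\|_{\ell^p}\|\lambda'\|_{\ell^{q'}}$. Therefore
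\begin{equation}\label{eq:disjoint}
\|(F_Q)_{Q\in\mathcal F}\|_{\ell^u}\lesssim1,\qquad1/u=(-\delta)_+.
\end{equation}
Fix $J\subset[n]$. For $h\in\Dy$ with $h\le1/4$, consider the box
\[
\{x:\ h<x_i\le2h\text{ for }i\in J,\quad R/2<x_i\le R\text{ for }i\notin J\},
\]
where either $R=1$, or $J\ne[n]$ and $R=1/h$. It is a union of about $(R/h)^{n-|J|}$ cubes of $\D^*\cap\D_h$, all with $N_Q\ge2$. For these cubes
\[
F_Q\simeq R^{d([n])-\gamma}(h/R)^{2\s-n\delta-e},
\]
where $e=o_v(J)+o_w(J)$ if $J\ne\emptyset$, and $e=\Theta$ if $J=\emptyset$. The $\ell^u$ norm of $(F_Q)$ over the box is thus comparable to
\[
R^{d([n])-\gamma}(h/R)^{d(J)}=
\begin{cases}h^{d(J)},&R=1,\\ h^{2d(J)+\gamma-d([n])},&R=1/h.\end{cases}
\]
By \eqref{eq:disjoint}, these exponents of $h$ are nonnegative. Boxes with different $h$ are disjoint, except when $R=1$ and $J=\emptyset$. If $q<p$, then $u<\infty$, and \eqref{eq:disjoint} applied to many boxes at once shows that the inequalities in (b) are strict.

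\textit{Proof of} (c). Let $d(J)=0$ and $p=1$; here we also allow $J=\emptyset$. For $k\ge1$, let $Q_k\in\D^*$ be the cube of side $2^{-k}$ with $(x_{Q_k})_i=2^{-k}$ for $i\in J$ and $(x_{Q_k})_i=1$ for $i\notin J$. These cubes are nested, and $F_{Q_k}=2^{-kd(J)}=1$. The sets
\[
E_k=\{x\in Q_k\setminus Q_{k+1}:\ x_i>2^{-k-1}\text{ for all }i\in J\}
\]
are disjoint, and $|E_k|\simeq|Q_k|$. For $k\le m$ we have $U_{2^{-k}}\simeq2^{-(m-k)o_U(J)}$ on $E_m$, and similarly for $V$. Suppose that $o_U(J)=0$ and, if $q=\infty$, also that $o_V(J)=0$. Put
\[
\phi=|E_m|^{-1}\chi_{E_m},\qquad
\psi=\begin{cases}\sum_{k=1}^m|E_k|^{-1/q'}\chi_{E_k},&q<\infty,\\ \phi,&q=\infty.\end{cases}
\]
Then $\|\phi\|_1=1$ and
\begin{equation}\label{eq:test}
X_{Q_k}(\phi)\gtrsim1,\quad Y_{Q_k}(\psi)\gtrsim1\quad(1\le k\le m),\qquad
\|\psi\|_{q'}=\begin{cases}m^{1/q'},&q<\infty,\\1,&q=\infty.\end{cases}
\end{equation}
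If $J\ne\emptyset$ or $\Theta=0$, then $N_{Q_k}^\Theta=1$. Taking $f_0=\phi$, $g_0=\psi$ and all other functions zero, \eqref{eq:lower} gives $m\lesssim\|\psi\|_{q'}$. This is false for large $m$.

By (a), $A(J)=0$ forces $p=1$ and $o_U(J)=0$, while $B(J)=0$ forces $q=\infty$ and $o_V(J)=0$. So, up to duality, any failure of (c) is a situation that we have just excluded.

\textit{Proof of} (d). Let $d(\emptyset)=0$, and put $\bar\xi=\sum_{k=1}^m\xi^k$ and $\bar\zeta=\sum_{k=1}^m\zeta^k$. Their norms are $m^{1/r}$ and $m^{1/s'}$.

Suppose that $p=1$. The previous argument, with $J=\emptyset$, shows that $\Theta>0$. We keep its notation; now $N_{Q_k}=2^k$. Take $f_j=\bar\xi_j\phi$. If $q<\infty$, take $g_j=\sum_{k=1}^m\zeta_j^k|E_k|^{-1/q'}\chi_{E_k}$. Each of $Q_1,\dots,Q_m$ contributes at least a constant to \eqref{eq:lower}, by \eqref{eq:blocks}. Hence $m\lesssim m^{1/r+1/q'}$, that is, $r\le q$. If $q=\infty$, take $g_j=\bar\zeta_j\phi$. Then \eqref{eq:test} gives $m\lesssim m^{1/r+1/s'}$, that is, $r\le s$. The case $p>1$, $q=\infty$ follows by duality.

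It remains to consider $q\le p$, where $\Theta=2\s>0$. Let $P=(1/2,1]^n$, $f_j=\bar\xi_j\chi_P$ and $g_j=\bar\zeta_j\chi_P$. A cube $Q\subset P$ of side $2^{-k-1}$, $1\le k\le m$, satisfies $2^k<N_Q\le2^{k+1}$ and $F_Q\simeq|Q|^{-\delta}$. It contributes at least $c|Q|^{-\delta+1/p+1/q'}=c|Q|$ to \eqref{eq:lower}. Summing over these cubes we get $m\lesssim m^{1/r+1/s'}$, and so $r\le s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:radial}]
Condition (a) is automatic for $J\ne[n]$, and for $J=[n]$ it gives the bounds on $b$ and $c$. We have $\gamma=0$, $d([n])=2\s-b-c-n\delta$ and $d_*=d(\emptyset)=2\s-n\delta_+$. So (b) reads $0\le d([n])\le2d(\emptyset)$, with strict inequalities if $q<p$, and this is the last condition in the statement. Condition (c) follows from (a). Condition (d) follows from (b), because $d(\emptyset)=0$ forces $p<q$.
\end{proof}

\section{Proof of Theorem \ref{th:conv}}\label{sec:conv}

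By \eqref{eq:conj}, applied with $\a+aj$ in place of $\a$,
\[
u_j(L_{\a+aj})^{-\s}(u_j^{-1}f_j)=x^{-\a-1/2}(L^H_{\a+aj})^{-\s}(x^{\a+1/2}f_j).
\]
Hence \eqref{eq:conv} is the inequality \eqref{eq:main} for the functions $x^{\a+1/2}f_j$ and the weights $\tilde v$, $\tilde w$. This proves (i).

In the situation of (ii) we have $\Theta=\gamma=0$ and
\[
A(J)=\frac1{p'}\sum_{i\in J}(2\a_i+2),\qquad B(J)=\frac1q\sum_{i\in J}(2\a_i+2),\qquad
o_{\tilde v}(J)+o_{\tilde w}(J)=\delta\sum_{i\in J}(2\a_i+1).
\]
In particular, (a) always holds.

If $q<p$, then $d(J)=2\s+|\delta|\sum_{i\in J}(2\a_i+2)$ for every $J$. These numbers are positive, so (c) and (d) hold. The smallest is $d(\emptyset)=2\s$, so (b) reduces to $|\delta|D<2\s$.

If $p\le q$, then for every $J\subset[n]$,
\begin{gather*}
d(J)=2\s-\delta\Big(n+\sum_{i\in J}(2\a_i+1)\Big),\\
2d(J)-d([n])=2\s-\delta\Big(n+\sum_{i\in J}(2\a_i+1)-\sum_{i\notin J}(2\a_i+1)\Big).
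\end{gather*}
Condition (b) is equivalent to $2d(J)-d([n])\ge0$ for all $J$, including $J=[n]$, and it implies $d(\emptyset)\ge0$. The worst set is $J=\{i:\a_i\ge-1/2\}$, which gives $\delta D^*\le2\s$. Under this condition, some $d(J)$ vanishes if and only if $\a\in[-1/2,\infty)^n$ and $\delta D^*=2\s$. In that case $d([n])=0$ and $p<q$. Then (c) fails if $p=1$ or $q=\infty$, while (c) and (d) hold otherwise. This proves (ii). \qed

\section{Proofs of technical results}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:Bessel}]
Let $\nu\ge3/2$. In the Poisson integral \cite[(5.10.22)]{Lebedev}
\[
I_\nu(z)=\frac{(z/2)^\nu}{\sqrt\pi\,\Gamma(\nu+1/2)}\int_{-1}^1e^{zt}(1-t^2)^{\nu-1/2}\,dt
\]
we substitute $t=1-u/z$, and obtain
\[
\Phi_\nu(z)=\int_0^\infty\Big(1-\frac u{2z}\Big)_+^{\nu-1/2}\,\frac{u^{\nu-1/2}e^{-u}}{\Gamma(\nu+1/2)}\,du.
\]
This is the integral of a convex function against a probability measure with mean $\nu+1/2$. Jensen's inequality and the bound $1-t\le e^{-t}$ give
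\begin{equation}\label{eq:Phi}
\Big(1-\frac{\nu+1/2}{2z}\Big)_+^{\nu-1/2}\le\Phi_\nu(z)\le\Big(1+\frac{\nu-1/2}{2z}\Big)^{-\nu-1/2}.
\end{equation}
In particular, $\Phi_\nu(z)\to1$ as $z\to\infty$, uniformly for $\nu$ in bounded subsets of $[3/2,\infty)$. The recurrence $\Phi_\nu=\Phi_{\nu+2}+2(\nu+1)z^{-1}\Phi_{\nu+1}$ extends this to bounded subsets of $(-1,\infty)$. Together with the power series of $I_\nu$, it yields, for each fixed $\nu_1$,
\[
\Phi_\nu(z)\simeq(z\wedge1)^{\nu+1/2},\qquad\nu_0\le\nu\le\nu_1,\quad z>0.
\]
This proves (ii), and also (i) and (iii) for $\nu\le\nu_1$.

Put $M'=M+|\nu_0|+1$ and let $\nu>\nu_1=\max\{3/2,M',2/\varepsilon\}$. By \eqref{eq:Phi} and Bernoulli's inequality,
\[
\Phi_\nu(z)\le\Big(1+\frac{\nu^2-1/4}{2M'z}\Big)^{-M'}\lesssim\Big(1+\frac{\nu^2}z\Big)^{-M'}
\le(z\wedge1)^{|\nu_0|+1}\Big(1+\frac{\nu^2}{z}\Big)^{-M},
\]
which implies (i). If $z\ge\varepsilon\nu^2$, then $(\nu+1/2)/(2z)\le1/(\varepsilon\nu)\le1/2$. So \eqref{eq:Phi} gives $\Phi_\nu(z)\ge e^{-2/\varepsilon}$, which is (iii).
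\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
In the region $0<x_1\le\dots\le x_n\le1$ we use the variables $t_k=x_k/x_{k+1}\in(0,1]$, where $x_{n+1}=1$. By \eqref{eq:Wh} with $h=1$,
\[
W(x)=\prod_{k=1}^nt_k^{o_W(\{1,\dots,k\})},\qquad\text{while}\qquad dx=\prod_{k=1}^nt_k^{k-1}\,dt_k.
\]
So $W$ is in $L^m$ of this region if and only if the stated condition holds for $J=\{1,\dots,k\}$, $1\le k\le n$. Permuting the coordinates proves the first claim.

Let $Q\in\D_h$ and $J_0=\{i:(x_Q)_i=h\}$. For $x\in Q$, \eqref{eq:Wh} shows that $W_h(x)=W(y)$, where $y_i=x_i/h$ for $i\in J_0$ and $y_i=1$ otherwise. Thus $h^{-n/m}\|W_h\|_{L^m(Q)}$ is a positive quantity which depends only on $J_0$. It is finite, by the same computation in the variables $y_i$, $i\in J_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Carleson}]
For $p=\infty$, part (iii) follows at once from Lemma \ref{lem:local}. Let $p<\infty$, $d\omega=W^{p'}dx$ and $\phi=fW^{1-p'}$, so that $\|\phi\|_{L^p(\omega)}=\|f\|_p$. By Lemma \ref{lem:local} and \eqref{eq:slow}, $\omega(Q)\simeq|Q|W(x_Q)^{p'}$. Hence
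\[
X_Q\simeq\omega(Q)^{1/p}\langle\phi\rangle_Q,\qquad\langle\phi\rangle_Q=\frac1{\omega(Q)}\int_Q\phi\,d\omega.
\]
The inequalities of Lemma \ref{lem:local} for the exponent $p'$ are strict, so they also hold for the exponent $p'/(1-\varepsilon)$ with some $\varepsilon\in(0,1)$. By H\"older's inequality and that lemma, for $E\subset P\in\D$,
\begin{equation}\label{eq:Ainfty}
\omega(E)\lesssim|E|^\varepsilon|P|^{1-\varepsilon}W(x_P)^{p'}\simeq(|E|/|P|)^\varepsilon\,\omega(P).
\end{equation}

In parts (i), (ii) and (iii) put, respectively,
\[
\lambda_Q=\omega(Q)^{m/p},\qquad\lambda_Q=N_Q^{-1}\omega(Q),\qquad\lambda_Q=\chi_{\mathcal C}(Q)\,\omega(Q),
\]
and let $m=p$ in the last two. We claim that, for some $\varepsilon'>0$,
\begin{equation}\label{eq:packing}
\sum_{Q\in\D_h,\ Q\subset P}\lambda_Q\lesssim(h/h_P)^{\varepsilon'}\omega(P)^{m/p},\qquad P\in\D,\quad h\le h_P.
\end{equation}
For (i) and (iii) this follows from $\omega(Q)\lesssim(h/h_P)^{n\varepsilon}\omega(P)$; in (i) we apply this bound to the factor $\omega(Q)^{m/p-1}$. For (ii), the cubes with $N_Q>(h_P/h)^{1/2}$ contribute at most $(h/h_P)^{1/2}\omega(P)$. The others lie in $\{x\in P:\min_ix_i\le(hh_P)^{1/2}\}$, a set of measure at most $n(h/h_P)^{1/2}|P|$, and \eqref{eq:Ainfty} applies.

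Summing \eqref{eq:packing} over $h$, we get $\sum_{Q\subset P}\lambda_Q\lesssim\omega(P)^{m/p}$. We finish with the standard proof of Carleson's embedding. The dyadic maximal operator $M_\omega\phi=\sup_{Q\in\D}\langle\phi\rangle_Q\chi_Q$ is bounded on $L^p(\omega)$. The maximal cubes with $\langle\phi\rangle_Q>t$ form a partition of $\{M_\omega\phi>t\}$. Since $m\ge p$,
\[
\sum_{Q\in\D}\lambda_Q\langle\phi\rangle_Q^m
=m\int_0^\infty t^{m-1}\sum_{\langle\phi\rangle_Q>t}\lambda_Q\,dt
\lesssim\int_0^\infty t^{m-1}\omega(\{M_\omega\phi>t\})^{m/p}\,dt.
\]
By Chebyshev's inequality, the last integral is at most
\[
\|M_\omega\phi\|_{L^p(\omega)}^{m-p}\int_0^\infty t^{p-1}\omega(\{M_\omega\phi>t\})\,dt\lesssim\|f\|_p^m.
\]
This gives the three estimates.
\end{proof}

\end{document}
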